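\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,microtype}
\usepackage{enumerate}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\rev}{^{\mathsf{R}}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\one}{\mathsf{one}}
\newcommand{\fail}{\mathsf{fail}}
\newcommand{\out}{\mathsf{out}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\title{Sliding windows and the size of automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that membership of a sliding window of length $n$ in a regular language can be tested in
space $\OO(\log n)$. We ask how large the coefficient of $\log n$ can be if the language is given
by an automaton with $m$ states. The known upper bounds are $m2^m+1$ for DFAs and $4^m+1$ for NFAs,
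and the known lower bound is $2^{m-3}-1$ in both cases. We show that the worst case for DFAs is
exactly $2^{m-1}$ for variable-size windows and $2^{m-1}-1$ for fixed-size windows, and that it
drops to $2^{o(m)}$ over every fixed alphabet. For NFAs the worst case is $4^{m-o(m)}$, even over
a binary alphabet.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The sliding window model.}
A streaming algorithm sees its input once, one symbol at a time, and tries to remember as little as
possible. In the sliding window model of Datar et al.~\cite{DGIM} its answer concerns only a recent
part of the stream, the \emph{active window}. In the \emph{fixed-size model} this window consists
of the last $n$ symbols. In the \emph{variable-size model} symbols arrive and expire independently,
and $n$ is a bound on the window length. For a language $L$, let $F_L(n)$ and $V_L(n)$ be the number
of bits that a deterministic algorithm needs in these two models to tell, at all times, whether the
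active window belongs to $L$.

\subsection{Regular languages and the size of automata.}
Ganardi, Hucke and Lohrey \cite{GHL} proved that the space complexity of a regular language is
constant, logarithmic or linear. Moreover, the two models have the same regular languages of space
complexity $\OO(\log n)$. We call these the \emph{logspace} languages.

Ganardi, Hucke, K\"onig, Lohrey and Mamouras \cite{GHKLM} characterized the logspace languages and
studied the hidden constant. If a logspace language $L$ has an automaton with $m$ states, their
bounds are
\begin{align*}
V_L(n) &\le (m2^m+1)\log n+\OO(1) && \text{for a DFA,}\\
V_L(n) &\le (4^m+1)\log n+\OO(1) && \text{for an NFA.}
\end{align*}
Here and below, an additive $\OO(1)$ in a space bound may depend on the automaton. They also gave
DFAs over a growing alphabet with $F_L(n)\ge(2^{m-3}-1)\log n-\OO(1)$. The recent journal article
\cite{GHLMS} reports the same bounds, together with a subexponential lower bound over a fixed
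alphabet from \cite[Theorem~4.45]{Gan}. This leaves a factor of order $m$ for DFAs and an
exponential gap for NFAs. It also leaves open whether exponential growth is possible at all over a
fixed alphabet.

\subsection{Results.}
We determine the worst case for DFAs exactly, and the base of the exponential for NFAs.

\begin{thm}\label{thm:main}
Let $m\ge2$.
\begin{enumerate}[(i)]
\item Every logspace language $L$ accepted by a DFA with $m$ states satisfies
\[
V_L(n)\le 2^{m-1}\log n+\OO(1),\qquad F_L(n)\le(2^{m-1}-1)\log n+\OO(1).
\]
For every $m$ there is such a language for which both bounds are attained.
\item Over every fixed alphabet, the coefficients in (i) can be replaced by
$2^{\OO(m\log\log m/\sqrt{\log m})}$.
\item Every logspace language $L$ accepted by an NFA with $m$ states satisfies
\[
V_L(n)\le \OO(4^m/\sqrt m)\cdot\log n+\OO(1).
\]
For all large $m$ there is an NFA with $m$ states over $\{0,1\}$ whose language $L$ is logspace and
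satisfies
\[
V_L(n)\ge F_L(n)\ge 4^{\,m-\OO(m/\log m)}\cdot\log n-\OO(1).
\]
\end{enumerate}
\end{thm}

The algorithms of \cite{GHKLM} follow several runs of an automaton for the reversed language, and
record when each run changes its strongly connected component. There can be $2^m$ runs with $2^m$
changes each. For DFAs we use linear algebra to show that a single list of fewer than $2^{m-1}$
positions serves all runs. For NFAs we show that essentially no such saving is possible. We
construct almost $2^m$ runs on a common word, each of which makes almost $2^m$ observable changes,
and no two of these changes happen at the same time.

We do not determine the lower-order term of the exponent in (iii), or the exact subexponential rate
in (ii).

\subsection{Related work.}
We build on the description of $V_L$ by language growth and on the well-behaved automata of
\cite{GHKLM}. The DFA that attains the bounds in (i) is a trimmed version of the example given
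there. Similar counters occur in the work of Holub, Masopust and Thomazo \cite{HMT} on towers of
prefixes, which measure how often the prefixes of a word can alternate between two languages.
Fleischer and Kufleitner \cite{FK} constructed exponentially long chains of strongly connected
components in transformation semigroups with a fixed number of generators. Like them, we implement
tapes by rotating rings of states. Composition series were applied to mortality and synchronization
problems by Almeida and Steinberg \cite{AS}.

Three classical ideas enter the proof of (iii): NFAs that detect errors in computations
\cite{MS}, the write-once memories of Rivest and Shamir \cite{RS}, and Kleitman's bound on
union-free families \cite{Kle}. We prove the versions that we need.

\section{Preliminaries}

Logarithms are binary, and $[t]=\{1,\dots,t\}$. The reversals of a word $x$ and of a language $L$
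are $x\rev$ and $L\rev$. The prefix of $x$ of length $p$ is $x[1,p]$.

\subsection{Automata.}
An NFA may have several initial states, and DFAs are complete. We write $q\cdot x$ for the state
that a DFA reaches from $q$ on the word $x$. A \emph{strongly connected component} (SCC) is a class
of mutually reachable states; it may be a single state without a loop. The Myhill--Nerode right
congruence of $L$ is $\sim_L$.

\begin{defn}[\cite{GHKLM}]
An SCC $C$ of a DFA is \emph{well-behaved} if, for $q\in C$ and words $y$ with $q\cdot y\in C$,
whether $q\cdot y$ is final depends only on $q$ and $|y|$. A DFA is \emph{well-behaved} if all its
reachable SCCs are.
\end{defn}

\subsection{Sliding window algorithms.}
An algorithm is a deterministic, possibly infinite automaton whose states are encoded by distinct
bit strings. Its space is the length of these strings. A fixed-size algorithm for
$L\subseteq\Sigma^*$ and window length $n$ accepts a stream if and only if its last $n$ symbols form
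a word of $L$; short streams are padded on the left. A variable-size algorithm has an additional
input symbol, which deletes the oldest symbol of the window, and its space is measured on streams
whose windows never have more than $n$ symbols. The optimal space bounds are $F_L(n)$ and $V_L(n)$,
and $F_L(n)\le V_L(n)$. Both vanish for the \emph{trivial} languages $\emptyset$ and $\Sigma^*$,
which we exclude when proving upper bounds.

We use two results from \cite{GHKLM}. Define
\[
\psi_L(a_1\cdots a_n)=[a_1\cdots a_n]_{\sim_L}\,[a_2\cdots a_n]_{\sim_L}\cdots[a_n]_{\sim_L}.
\]

\begin{thm}[{\cite[Theorem~4.1]{GHKLM}}]\label{thm:psi}
For nontrivial $L$ we have $V_L(n)=\lfloor\log|\psi_L(\Sigma^{\le n})|\rfloor$.
\end{thm}

The optimal algorithm maintains $\psi_L$ of the active window. On windows of fixed size it also
gives $F_L(n)\le\log|\psi_L(\Sigma^n)|$. Hence a bound $|\psi_L(\Sigma^n)|=\OO(n^{r-1})$ implies
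\begin{equation}\label{eq:degree}
V_L(n)\le r\log n+\OO(1)\quad\text{and}\quad F_L(n)\le(r-1)\log n+\OO(1).
\end{equation}

\begin{thm}[{\cite[Theorem~5.3 and Corollary~5.4]{GHKLM}}]\label{thm:wb}
Let $\B$ be any DFA for $L\rev$. Then $L$ is logspace if and only if $\B$ is well-behaved.
\end{thm}

For lower bounds, call $x,x'\in\Sigma^n$ \emph{separated} if there are $p\le n$ and
$v\in\Sigma^{n-p}$ such that exactly one of $v\,x[1,p]$ and $v\,x'[1,p]$ belongs to $L\rev$.

\begin{lem}\label{lem:sep}
If $\Sigma^n$ contains $S$ pairwise separated words, then $F_L(n)\ge\log S-1$ and
$|\psi_L(\Sigma^n)|\ge S$.
\end{lem}

\begin{proof}
After the stream $x\rev v\rev$ the active window is $(v\,x[1,p])\rev$. So a fixed-size algorithm
must reach different states on the reversals of two separated words. This applies in particular to
the algorithm that stores $\psi_L$.
\end{proof}

\section{The DFA case}

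\subsection{Cutting words.}
By a \emph{module} we mean a finite vector space $M$ over $\mathbb F_2$ on which every letter of
$\Sigma$ acts linearly from the right. Submodules are subspaces that are invariant under all
letters. A nonzero module is \emph{simple} if it has no submodules other than $0$ and itself.
We write $\langle T\rangle$ for the linear span of $T$, and put $\rk_M(y)=\dim(M\cdot y)$. Let
\[
\Rec_M(y)=\{f\in M : f\cdot yy'=f\text{ for some }y'\in\Sigma^*\}
\]
be the set of vectors that stay in their SCC while $y$ is read.

\begin{defn}
A \emph{cutting} of a word $x$ is a factorization $x=x_1a_1x_2\cdots a_{r-1}x_r$ with
$a_i\in\Sigma$ and \emph{pieces} $x_i\in\Sigma^*$. It is \emph{calm} for $M$ if
\[
M\cdot x_1a_1\cdots x_{i-1}a_{i-1}\subseteq\langle\Rec_M(x_i)\rangle\qquad\text{for all }i\in[r].
\]
\end{defn}

To \emph{cut a word $y$ along a module $U$} means to cut at every occurrence $y=y'ay''$ of a letter
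$a$ with $\rk_U(y'a)<\rk_U(y')$. This gives at most $\dim U+1$ pieces. Each piece $y_2$, with
$y=y_1y_2y_3$, satisfies
\begin{equation}\label{eq:rank}
\rk_U(y_1)=\rk_U(y_1y_2).
\end{equation}

Fix a composition series $M=M_0\supset M_1\supset\dots\supset M_h=0$, with simple factors
$U_j=M_{j-1}/M_j$ of dimensions $d_j$. The \emph{canonical cutting} of $x$ is obtained in $h$
rounds. We start with the single piece $x$, and in round $j$ we cut every current piece along $U_j$.

\begin{lem}\label{lem:calm}
The canonical cutting is calm for $M$.
\end{lem}

\begin{proof}
We show by induction that the cutting after round $j$ is calm for $M/M_j$. This is trivial for
$j=0$. For the induction step put $X=M/M_j$ and $U=U_j$, so that $U$ is a simple submodule of $X$.
Let $y$ be a piece before round $j$, and let $w$ be the prefix of $x$ preceding it.

Every coset in $\Rec_{X/U}(y)$ contains an element of $\Rec_X(y)$. Indeed, some word $yy'$ maps this
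finite coset into itself, and so has a periodic point in it. The induction hypothesis therefore
gives
\[
X\cdot w\subseteq\langle\Rec_X(y)\rangle+U.
\]
Let $y_2$ be a new piece, where $y=y_1y_2y_3$. Since $\Rec_X(y)\cdot y_1\subseteq\Rec_X(y_2)$, we get
\[
X\cdot wy_1\subseteq\langle\Rec_X(y_2)\rangle+U\cdot y_1.
\]
It remains to show that $U\cdot y_1\subseteq\langle\Rec_X(y_2)\rangle$.

Choose an SCC $C\subseteq U\setminus\{0\}$ from which no other nonzero vector is reachable. Then
$C\cup\{0\}$ is invariant under all letters, so $C$ spans the simple module $U$. Let $f\in C$ with
$f\cdot y_1\ne0$. By \eqref{eq:rank} the word $y_2$ acts injectively on $U\cdot y_1$, and thus
$f\cdot y_1y_2\neq0$. Both $f\cdot y_1$ and $f\cdot y_1y_2$ then lie in $C$, which means that
$f\cdot y_1\in\Rec_X(y_2)$. These vectors $f\cdot y_1$ span $U\cdot y_1$.
\end{proof}

\subsection{Upper bounds.}
Let $L$ be a nontrivial logspace language, and let $(Q,\Sigma,q_0,\delta,F)$ be its minimal DFA,
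with $|Q|\le m$. We use the module $M=\mathbb F_2^Q$ with the action
$(f\cdot a)(q)=f(\delta(q,a))$. Thus
\begin{equation}\label{eq:action}
(f\cdot x)(q_0)=f(\delta(q_0,x\rev))\qquad\text{for all }x\in\Sigma^*.
\end{equation}

\begin{lem}\label{lem:count}
If every word has a calm cutting for $M$ with at most $r$ pieces, then
$|\psi_L(\Sigma^n)|=\OO(n^{r-1})$.
\end{lem}

\begin{proof}
Declare $f\in M$ final if $f(q_0)=1$. With initial state $f$, the module becomes a DFA for
$L_f\rev$, where $L_f=\{w: f(\delta(q_0,w))=1\}$. Since the DFA for $L$ is minimal, $\psi_L(w)$
determines $\psi_{L_f}(w)$. So $L_f$ is logspace by Theorem~\ref{thm:psi}, and
Theorem~\ref{thm:wb} shows that every SCC of $M$ is well-behaved.

Given $x\in\Sigma^n$, take a calm cutting with at most $r$ pieces. For each piece $x_i$ record its
length, the linear map $\mu_i$ induced on $M$ by $x_1a_1\cdots x_{i-1}a_{i-1}$, and the set
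$T_i=\Rec_M(x_i)$. There are $\OO(n^{r-1})$ possible records, because the maps and sets range over
finite sets that do not depend on $n$.

We claim that the record determines $\psi_L(x\rev)$. Every prefix $x'$ of $x$ has the form
$x_1a_1\cdots x_{i-1}a_{i-1}y$ with $y$ a prefix of $x_i$, and $i$ and $|y|$ are determined by $|x'|$
and the record. For $f\in M$ we can use the record to write $\mu_i(f)$ as a sum of vectors
$g\in T_i$. For each of them, $g\cdot y$ is in the SCC of $g$, so $(g\cdot y)(q_0)$ depends only on
$g$ and $|y|$. By linearity we obtain $(f\cdot x')(q_0)$ for all $f$. By \eqref{eq:action} this
determines $\delta(q_0,(x')\rev)$, and hence the $\sim_L$-class of $(x')\rev$.
\end{proof}

\begin{thm}\label{thm:dfa-upper}
We have $V_L(n)\le2^{m-1}\log n+\OO(1)$ and $F_L(n)\le(2^{m-1}-1)\log n+\OO(1)$.
\end{thm}

\begin{proof}
The constant functions form a one-dimensional submodule on which every letter acts as the identity.
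Choose a composition series in which this submodule is $M_{h-1}$. Then round $h$ makes no cuts, and
the canonical cutting has at most
\[
\prod_{j<h}(d_j+1)\le\prod_{j<h}2^{d_j}\le2^{m-1}
\]
pieces. Now apply Lemmas~\ref{lem:calm} and~\ref{lem:count} and \eqref{eq:degree}.
\end{proof}

The product is close to $2^m$ only if there are many factors of small dimension. Over a fixed
alphabet many of these must be isomorphic, and isomorphic factors cannot be cut independently.

\begin{thm}\label{thm:dfa-fixed}
For every fixed alphabet, $V_L(n)\le2^{\OO(m\log\log m/\sqrt{\log m})}\cdot\log n+\OO(1)$.
\end{thm}

\begin{proof}
Let $\sigma=|\Sigma|$ and $d=\lfloor\sqrt{(\log m)/(2\sigma)}\rfloor$. Call round $j$ \emph{small} if
$d_j\le d$, and \emph{large} otherwise. Let $\mathcal U$ contain one module from each isomorphism
class of the factors in small rounds. A module of dimension $e$ is given by $\sigma$ matrices of
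size $e\times e$, so
\[
D:=\sum_{U\in\mathcal U}\dim U\le d^2\,2^{\sigma d^2}\le\sqrt m\log m.
\]
For a word $y$ put $\Phi(y)=\sum_{U\in\mathcal U}\rk_U(y)$. Then $0\le\Phi(y)\le D$.

The rounds arrange the pieces in a tree of depth $h$. A child is a factor of its parent, so none of
its ranks is smaller than the corresponding rank of the parent. If $y_2$ is a child of
$y=y_1y_2y_3$ in round $j$, and is not the last child, then
\[
\rk_{U_j}(y_2)\ge\rk_{U_j}(y_1y_2)>\rk_{U_j}(y).
\]
Hence $\Phi$ never decreases along a branch, and it increases whenever the branch takes a child
other than the last one in a small round. This happens at most $D$ times on each branch.

A branch is determined by its choices in the large rounds, together with the set of pairs $(j,i)$
such that $j$ is small and the branch takes the $i$-th child in round $j$, this child not being the
last. Here $i\le d_j$, so there are at most $m$ possible pairs and at most $(m+1)^D$ possible sets.
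Since $\log(e+1)/e$ decreases in $e$, the number $r$ of leaves satisfies
\[
\log r\le D\log(m+1)+\sum_{j\text{ large}}\log(d_j+1)
\le D\log(m+1)+m\,\frac{\log(d+2)}{d+1}.
\]
For fixed $\sigma$ this is $\OO(m\log\log m/\sqrt{\log m})$, and we conclude as before.
\end{proof}

\subsection{Lower bounds.}
The next theorem completes the proof of parts (i) and (ii) of Theorem~\ref{thm:main}.

\begin{thm}
For every $m\ge2$ there is a DFA with $m$ states whose language $L$ is logspace and satisfies
$V_L(n)\ge2^{m-1}\log n-\OO(1)$ and $F_L(n)\ge(2^{m-1}-1)\log n-\OO(1)$.
\end{thm}

\begin{proof}
The states are $0,\dots,m-2$, which are final, and a non-final sink $\bot$. The initial state is
$0$. The letters are $0,\dots,m-2$ and a letter $\#$ that fixes every state. For $0\le i,j\le m-2$
let
\[
\delta(i,j)=\begin{cases}j&\text{if }i<j,\\ \bot&\text{if }i=j,\\ i&\text{if }i>j.\end{cases}
\]
Identify $f\in\mathbb F_2^Q$ satisfying $f(\bot)=0$ with the number $\sum_if(i)2^i$. By
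\eqref{eq:action} these numbers are the states of a DFA for $L\rev$. Its initial state is
$N=2^{m-1}-1$, and its final states are the odd numbers. The letter $j$ copies bit $j$ to all lower
bits and then clears bit $j$. This never increases the number. So all SCCs are singletons, and $L$
is logspace by Theorem~\ref{thm:wb}.

If $j$ is the lowest nonzero bit, then the letter $j$ subtracts one. Let $b_1\cdots b_N$ be the word
that counts down from $N$ to $0$ in this way. Consider the $\binom nN$ words of length $n$ in
$\#^*b_1\#^*\cdots b_N\#^*$. If two of them first differ at position $p$, their prefixes of length
$p$ lead to consecutive numbers. They are therefore separated, with $v=\#^{n-p}$. By
Lemma~\ref{lem:sep} we have $F_L(n)\ge\log\binom nN-1$ and
$|\psi_L(\Sigma^{\le n})|\ge\sum_{i\le n}\binom iN=\binom{n+1}{N+1}$. Theorem~\ref{thm:psi} gives the
bound on $V_L$.
\end{proof}

\section{The NFA case}

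\subsection{Upper bound.}
Here sums of vectors are replaced by unions of sets, and we only save a polynomial factor.

\begin{thm}\label{thm:nfa-upper}
If a logspace language $L$ is accepted by an NFA with $m$ states, then
$V_L(n)\le\OO(4^m/\sqrt m)\cdot\log n+\OO(1)$.
\end{thm}

\begin{proof}
Let $Q$ be the state set, and let $\B$ be the reachable part of the subset automaton of the reversed
NFA. It is well-behaved by Theorem~\ref{thm:wb}. Let $J$ be the set of states of $\B$ that are not
the union of two strictly smaller states of $\B$. Every state of $\B$ is a union of members of $J$.

We first recall why $|J|=\OO(2^m/\sqrt m)$; see \cite{Kle} for a sharper bound. Split $Q$ into parts
$Q_1,Q_2$ whose sizes differ by at most one. By the theorems of Sperner and Dilworth, $2^{Q_i}$ can
be partitioned into $c_i=\OO(2^{|Q_i|}/\sqrt m)$ chains. The unions of members of two chains
$\mathcal C_1\subseteq2^{Q_1}$ and $\mathcal C_2\subseteq2^{Q_2}$ form a grid. A member of $J$ in this
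grid is the smallest member of $J$ in its row or in its column, since otherwise it is the union of
two smaller ones. So the grid contains at most $|\mathcal C_1|+|\mathcal C_2|$ members of $J$.
Summing over all grids gives $|J|\le c_22^{|Q_1|}+c_12^{|Q_2|}$.

Let $x\in\Sigma^n$. For each $S\in J$, record when and in which state the run of $\B$ from $S$ on $x$
enters each SCC. This is the path summary of \cite{GHKLM}, and it has $\OO(n^{2^m-1})$ possible
values. The records determine whether $S\cdot x[1,p]$ is final, for all $p$ and all $S\in J$. By
taking unions they determine this for all states $S$ of $\B$, and so they determine $\psi_L(x\rev)$.
Now use \eqref{eq:degree} with $r=|J|(2^m-1)+1$.
\end{proof}

\subsection{Blind machines.}
The states of an NFA can be viewed as Boolean variables, where a variable is $1$ if the state is
currently reachable. Each letter simultaneously assigns to every variable a disjunction of old
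values, and every such family of assignments defines an NFA. The following model lets us program
these assignments.

A \emph{blind machine} is a nondeterministic Turing machine without input, whose work tape is a ring
of $s$ cells. It also has a Boolean accumulator $A$ and a ring of Boolean registers
$D_0,\dots,D_{r-1}$ with a separate head. Initially all of these are $0$ and this head is on $D_0$.
Every transition carries one of the instructions
\[
A:=0,\quad A:=1,\quad A:=A\vee D,\quad D:=A,\quad\mathsf{shift},\quad\mathsf{test},\quad\mathsf{skip}.
\]
Here $D$ is the register under the head, and $\mathsf{shift}$ moves the head to the next register.
Which transitions are enabled depends only on the control state and the work tape, never on $A$ or
the registers. A \emph{computation} is a finite sequence of transitions that can be executed from
the initial configuration. A $\mathsf{test}$ changes no register, and it is a \emph{hit} if it is
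executed with $A=0$.

We regard the transition table as fixed. The numbers $r,s$ and the initial tape content are
parameters.

\begin{lem}\label{lem:blind}
Let $r=q(q+1)$ for an integer $q\ge1$, and assume the following.
\begin{enumerate}[(a)]
\item The number of hits in a computation is bounded.
\item There is a sequence $w$ of transitions containing $N\ge1$ tests, each of which is a hit in some
computation of the form $vw$.
\end{enumerate}
Then there is an NFA over $\{0,1\}$ with $r+\OO(s+\sqrt r)$ states whose language $L$ is logspace and
satisfies $F_L(n)\ge N\log n-\OO(1)$.
\end{lem}

\begin{proof}
Let $\Gamma=\{\gamma_0,\gamma_1,\dots,\gamma_c\}$, where $\gamma_1,\dots,\gamma_c$ are the transitions
and $\gamma_0$ is a waiting symbol. A word over $\Gamma$ is \emph{legal} if
\begin{itemize}
\item deleting all occurrences of $\gamma_0$ leaves a computation, and
\item for every occurrence of a transition, the number of earlier letters that are not shifts is
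divisible by $r$.
\end{itemize}
Let $H$ be the set of legal words whose last letter is a hit.

\medskip\noindent\emph{Step 1: an NFA for $\Gamma^*\setminus H$.}
We use the following variables.
\begin{itemize}
\item The variable $\one$ is always $1$. The variable $\fail$ is initially $0$, and it stays $1$ once
it is set.
\item There is a variable for every control state, and for every pair consisting of a tape symbol
and an offset from the tape head. On legal words, exactly those variables are $1$ that describe the
current configuration. A transition updates them by copying and by assigning constants, and
$\gamma_0$ leaves them unchanged.
\item Two clocks are rings of $q$ and $q+1$ variables. Each contains a single $1$, initially at
position $0$. Every letter that is not a shift advances both clocks.
\item There are variables $A$ and $P_0,\dots,P_{r-1}$, initially $0$. Every letter first executes its
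assignment, if it has one, with $P_0$ in the role of $D$. It then rotates the ring by
$P_j:=P_{j+1\bmod r}$.
\item The variable $\out$ is initially $1$. A test assigns $A$ to it, and all other letters assign
$\one$.
\end{itemize}
In addition, a transition adds to $\fail$ the old values of the variables for all control states
other than its source, for all symbols at offset $0$ other than the one it reads, and for all
nonzero clock positions. Since $q$ and $q+1$ are coprime, $\fail=0$ holds exactly after legal words.

When a transition is read in a legal word, the number of earlier rotations is congruent modulo $r$
to the number of earlier shifts. So $P_0$ holds the register under the head, and the simulation is
correct. With final states $\out$ and $\fail$, the NFA accepts $\Gamma^*\setminus H$.

\medskip\noindent\emph{Step 2: the binary alphabet.}
Encode letters by $\kappa(\gamma_i)=1^i0$. The outgoing transitions of $P_1,\dots,P_{r-1}$ do not
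depend on the letter. We keep these states, label their transitions by $0$, and add loops labelled
$1$. Each of the other $\OO(s+\sqrt r)$ states $p$ is replaced by copies $(p,0),\dots,(p,c)$, where
$(p,0)$ takes over the role of $p$ as an initial state and as a target of transitions. On $0$, the
state $(p,i)$ goes to the $\gamma_i$-successors of $p$. On $1$, it goes to $(p,i+1)$ if $i<c$, and to
$(\fail,0)$ if $i=c$. The final states are $(\out,0)$, all copies of $\fail$, and $(\one,i)$ for
$i\ge1$. This NFA accepts the complement of $\kappa(H)$.

Finally, add a new final state, which becomes the only initial state. It has a loop labelled $0$ and
transitions labelled $1$ to the former initial states. The accepted language is now
\[
K=\{0,1\}^*\setminus0^*1\,\kappa(H).
\]
We put $L=K\rev$, which has an NFA of the same size.

\medskip\noindent\emph{Step 3: the space complexity.}
By (a), the number of prefixes of a word that lie outside $K$ is bounded. So in a DFA for $K$, no
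reachable non-final state lies on a cycle. This DFA is well-behaved, and $L$ is logspace.

For a sequence $v$ of transitions, obtain $\hat v$ by inserting $\gamma_0^{r-1}$ after every
transition that is not a shift. If $v$ is a computation, then $\hat v$ is legal. Let $v_i$ be a
sequence provided by (b) for the $i$-th test of $w$, and let $n_0=\max_i|1\kappa(\hat v_i)|$.

Given $(n_1,\dots,n_N)\in\mathbb N^N$, insert $\gamma_0^{rn_i}$ into $\hat w$ directly before the
$i$-th test, for every $i$, and apply $\kappa$. For $\Omega(n^N)$ tuples the result has length at most
$n-n_0$. We pad each of these results on the right with zeros to length $n$.

Let $x,x'$ be the words for two such tuples, which first differ in $n_i<n_i'$. Let $p$ be the
position in $x$ at which the code of the $i$-th test ends. Choose $j$ such that
$v=0^j1\kappa(\hat v_i)$ has length $n-p$. Then $v\,x[1,p]\notin K$, because this test is a hit. But
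$v\,x'[1,p]\in K$, because $x'[1,p]$ ends among the inserted waiting symbols or before the code of the
$i$-th test is complete. So the words are pairwise separated, and Lemma~\ref{lem:sep} applies.
\end{proof}

\subsection{Permutations and write-once memory.}
We need a machine with about $m$ registers and almost $4^m$ useful tests. Its registers will hold $t$
sets, called digits, which are only ever permuted. For one digit the plan is as follows. There are a
large set $Y$ of starting values and a large ordered set $R$ of target values. Each $u\in Y$ in turn
is moved through all of $R$, by permutations that keep the rest of $Y$ outside $R$.

Fix $t\ge2$ and a linearly ordered set $B$ of size $2t^2$. A \emph{digit} is a subset of $B$ of size
$t^2$. Fix two partitions of $B$ into intervals,
\[
B=B_1\cup\dots\cup B_t=C_0\cup C_1\cup\dots\cup C_t,
\]
where $|C_0|=|C_t|=t$ and all other parts have size $2t$. Define two sets of digits by
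\begin{align*}
Y&=\{y\subseteq B:|y\cap B_i|=t\text{ for all }i\in[t]\},\\
R&=\{z\subseteq B:z\cap C_0=\emptyset\text{ and }|z\cap C_i|=t\text{ for all }i\in[t]\}.
\end{align*}
We order $Y$ and $R$ by their characteristic vectors, and $\Theta=Y\times R$ lexicographically. Note
that $|\Theta|=\binom{2t}{t}^{2t-1}$.

For $\theta=(u,z)\in\Theta$, let $\pi_\theta$ be the permutation of $B$ that maps
\[
u\cap B_i\ \text{ onto }\ z\cap C_i\qquad\text{and}\qquad B_i\setminus u\ \text{ onto }\ C_{i-1}\setminus z
\]
in increasing order, for every $i\in[t]$. All these sets have size $t$.

\begin{lem}\label{lem:perm}
Let $\theta=(u,z)$. Then $\pi_\theta(u)=z$, and $\pi_\theta(y)\notin R$ for all $y\in Y\setminus\{u\}$.
\end{lem}

\begin{proof}
The first claim is immediate. For the second, let $i$ be minimal with $y\cap B_i\ne u\cap B_i$. These
two sets have the same size, so $y$ meets $B_i\setminus u$, and $\pi_\theta(y)$ meets
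$C_{i-1}\setminus z$. If $i=1$, this already shows $\pi_\theta(y)\notin R$. If $i>1$, then
$\pi_\theta(y)$ also contains $\pi_\theta(u\cap B_{i-1})=z\cap C_{i-1}$, and so it has more than $t$
elements in $C_{i-1}$.
\end{proof}

Extend the order on $R$ by $-\infty$ and $+\infty$. For $\theta=(u,z)$ and a digit $x$, put
$y=\pi_\theta^{-1}(x)$ and define the \emph{status}
\[
\st_\theta(x)=\begin{cases}-\infty&\text{if }y\in Y\text{ and }y>u,\\
z&\text{if }y=u,\\ +\infty&\text{otherwise.}\end{cases}
\]

\begin{lem}\label{lem:status}
Let $\theta=(u,z)$ and $\theta'=(u',z')$ belong to $\Theta$, and let $x$ be a digit.
\begin{enumerate}[(i)]
\item $\st_\theta(z)=z$.
\item If $x\in R$, then $x\le\st_\theta(x)$.
\item If $\theta<\theta'$ and $x'=\pi_{\theta'}\pi_\theta^{-1}(x)$, then
$\st_\theta(x)\le\st_{\theta'}(x')$. The inequality is strict if $x'=z'$.
\end{enumerate}
\end{lem}

\begin{proof}
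Lemma~\ref{lem:perm} gives (i). It also shows that every $x\in R\setminus\{z\}$ has status $+\infty$,
which gives (ii). For (iii), fix $y=\pi_\theta^{-1}(x)$. If $y\notin Y$, then both sides are $+\infty$
and $x'\ne z'$. If $y\in Y$, then as $\eta$ runs through $\Theta$, the value $\st_\eta(\pi_\eta(y))$ is
first $-\infty$, then takes each value of $R$ once in increasing order, and then is $+\infty$. If
$x'=z'$, the value at $\eta=\theta'$ lies in $R$, so all earlier values are smaller.
\end{proof}

The status of a digit depends on $\theta$, and storing one $\theta$ for every digit would take too
many registers. The digits will therefore share one write-once memory, in the sense of \cite{RS}.

Let $p=4t+1$, let $g$ be minimal with $p^g\ge|\Theta|$, and put $E=[g]\times\mathbb Z_p$. Since
$|\Theta|\le2^{4t^2}$, we have
\[
|E|=\OO(t^3/\log t).
\]
For $Z\subseteq E$, add up the second components of the elements of $Z$ in each of the $g$ rows,
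modulo $p$. Read these sums as a number in base $p$, reduce it modulo $|\Theta|$, and let $\dec(Z)$ be
the element of $\Theta$ with this index, counting from $0$. A \emph{chain} is a sequence
$\emptyset=W_0\subset W_1\subset\dots\subset W_t\subseteq E$ with $|W_i|=2gi$.

\begin{lem}\label{lem:wom}
One can assign a chain to every $(\theta_1,\dots,\theta_t)\in\Theta^t$ in such a way that, for all
$i\in[t]$, we have $\dec(W_i)=\theta_i$ and $W_i$ depends only on $\theta_1,\dots,\theta_i$.
\end{lem}

\begin{proof}
We obtain $W_i$ from $W_{i-1}$ by adding two new elements to every row. Each residue modulo $p$ is
the sum of $2t$ disjoint pairs of distinct residues, and fewer than $2t$ elements of the row have
been used. So the new row sums can be chosen arbitrarily.
\end{proof}

\subsection{Positions and moves.}
A \emph{position} is a tuple $(x_1,\dots,x_t,Z)$ of $t$ digits and a set $Z\subseteq E$ such that
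$|Z|=2g\ell$ for some $\ell\in\{0,\dots,t\}$, and $x_i\in R$ for all $1\le i<\ell$. We call $\ell$ its
\emph{level}.

A \emph{move} consists of two chains $W,W'$ and an index $k\in[t]$. Writing $\theta_i=\dec(W_i)$ and
$\theta_i'=(u_i',z_i')=\dec(W_i')$, we require
\[
W_i=W_i'\ \text{ for }i<k,\qquad\text{and}\qquad\theta_k<\theta_k'.
\]
The move transforms a position $(x_1,\dots,x_t,Z)$ into $(x_1',\dots,x_t',W'_{\ell'})$. Here
$x_i'=\pi_{\theta_i'}\pi_{\theta_i}^{-1}(x_i)$, and $\ell'$ is the largest $i\in\{0,\dots,t\}$ such that
\begin{equation}\label{eq:move}
W_{\min(i,k)}\subseteq Z\qquad\text{and}\qquad x_j'=z_j'\ \text{ for all }1\le j<i.
\end{equation}
The result is a position of level $\ell'$. The move \emph{succeeds} if $\ell'=t$ and $x_t'=z_t'$.

Every move can be applied to every position. This matters because a blind machine cannot check that
a move fits the contents of its registers.

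\begin{lem}\label{lem:bounded}
In any sequence of moves, applied to any position, at most $(|R|+2)^t$ moves succeed.
\end{lem}

\begin{proof}
To a position of level $\ell$ assign the vector $\rho\in(R\cup\{-\infty,+\infty\})^t$ given by
\[
\rho_i=\begin{cases}x_i&\text{if }i<\ell,\\ \st_{\dec(Z)}(x_i)&\text{if }i=\ell,\\
+\infty&\text{if }i>\ell.\end{cases}
\]
Let $\rho'$ be the vector after a move. We show that $\rho'\ge\rho$ in the lexicographic order, and
that $\rho'>\rho$ if the move succeeds.

If $\ell'=0$, then $\rho'$ is the largest vector and the move does not succeed. Otherwise put
$j=\min(\ell',k)\ge1$. By \eqref{eq:move} we have $W_j\subseteq Z$. Hence $j\le\ell$, and $Z=W_j$ if
$j=\ell$. For $i<j$ we have $\theta_i=\theta_i'$, and so $\rho_i'=x_i'=x_i=\rho_i$. At index $j$ we
claim that
\begin{equation}\label{eq:chain}
\rho_j\le\st_{\theta_j}(x_j)\le\st_{\theta_j'}(x_j')=\rho_j'.
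\end{equation}
The first inequality is an equality if $j=\ell$, and follows from Lemma~\ref{lem:status}(ii) if
$j<\ell$. The second is an equality if $j<k$, and follows from Lemma~\ref{lem:status}(iii) if $j=k$.
The final equality holds by definition if $j=\ell'$. If $j<\ell'$, it follows from $x_j'=z_j'$ and
Lemma~\ref{lem:status}(i).

If $j<\ell'$, or if the move succeeds, then $j=k$ and $x_k'=z_k'$. The second inequality in
\eqref{eq:chain} is then strict, so $\rho'>\rho$. In the remaining case $j=\ell'$. All later entries of
$\rho'$ are then $+\infty$, and $\rho'\ge\rho$.
\end{proof}

\begin{lem}\label{lem:rich}
There is a sequence of $|\Theta|^t-1$ moves such that each of them succeeds when the sequence is
applied to a suitable starting position.
\end{lem}

\begin{proof}
Enumerate $\Theta^t$ lexicographically. Let $\tau=(\theta_1,\dots,\theta_t)$ and
$\tau'=(\theta_1',\dots,\theta_t')$ be consecutive tuples, with $\theta_i=(u_i,z_i)$ and
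$\theta_i'=(u_i',z_i')$. Their chains $W,W'$ from Lemma~\ref{lem:wom} form a move, where $k$ is the
first index at which $\tau$ and $\tau'$ differ. We use these moves in order.

For $y=(y_1,\dots,y_t)\in Y^t$, let $\lambda(y,\tau)$ be the least $i$ with $y_i\ne u_i$, or $t$ if there
is none. Define the position
\[
P(y,\tau)=\bigl(\pi_{\theta_1}(y_1),\dots,\pi_{\theta_t}(y_t),W_{\lambda(y,\tau)}\bigr).
\]
We claim that the move from $\tau$ to $\tau'$ transforms $P(y,\tau)$ into $P(y,\tau')$. This is clear
for the digits. Moreover $x_j'=z_j'$ holds if and only if $y_j=u_j'$. So the second condition of
\eqref{eq:move} holds exactly for $i\le\lambda(y,\tau')$. For $j<\min(\lambda(y,\tau'),k)$ we have
$y_j=u_j'=u_j$, and hence $\lambda(y,\tau)\ge\min(\lambda(y,\tau'),k)$. So the first condition of
\eqref{eq:move} holds for $i=\lambda(y,\tau')$, and the claim follows.

In particular, this move succeeds if we start from $P(y,\tau_0)$, where $y=(u_1',\dots,u_t')$ and
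$\tau_0$ is the first tuple.
\end{proof}

\subsection{The lower bound.}
It remains to execute moves on a blind machine. Together with Theorem~\ref{thm:nfa-upper}, the
following theorem proves part (iii) of Theorem~\ref{thm:main}.

\begin{thm}
For all large $m$ there is an NFA with $m$ states over $\{0,1\}$ whose language $L$ is logspace and
satisfies $F_L(n)\ge4^{\,m-\OO(m/\log m)}\cdot\log n-\OO(1)$.
\end{thm}

\begin{proof}
We describe a blind machine whose transition table does not depend on $t$. The numbers $t$ and $r$
are written on its initial tape. It keeps the index of the register head on its tape, so it can
assign to any register a constant or a disjunction of registers of its choice.

A position is stored in registers $X_{i,b}$ and $O_f$, for $i\in[t]$, $b\in B$ and $f\in E$. We let
$X_{i,b}=1$ if and only if $b\in x_i$, and $O_f=0$ if and only if $f\in Z$. There are also registers
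$O_f'$ for $f\in E$, a register $G$, and $|B|$ scratch registers for permuting a digit. After adding
unused registers to reach the form $q(q+1)$, their number is
\[
r=2t^3+\OO(t^3/\log t).
\]

The machine first guesses a position and writes it into the registers. It guesses $Z$ first, and then
the digits one at a time. It then clears its working space and enters a fixed configuration of
control, tape and heads. From there it repeats the following procedure, and it halts whenever a guess
violates a requirement.
\begin{enumerate}[1.]
\item Guess $k\in[t]$. Set $G:=0$, and $O_f':=1$ for all $f\in E$.
\item For $i=1,\dots,t$:
\begin{enumerate}[(a)]
\item Guess $W_i$ and $W_i'$, compute $\theta_i$ and $\theta_i'$, and check the requirements for a move
that concern index $i$.
\item If $i\le k$, set $G:=G\vee\bigvee_{f\in W_i}O_f$.
\item Set $O_f':=G$ for all $f\in W_i'\setminus W_{i-1}'$.
\item Apply $\pi_{\theta_i'}\pi_{\theta_i}^{-1}$ to the $i$-th digit.
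\item Set $G:=G\vee\bigvee_{b\in B\setminus z_i'}X_{i,b}$.
\end{enumerate}
\item Set $O_f:=O_f'$ for all $f\in E$. Load $G$ into the accumulator and execute $\mathsf{test}$.
\end{enumerate}
All digits have the same size, so the disjunction over $B\setminus z_i'$ in (e) is $0$ exactly if
$x_i'=z_i'$. Hence, in (c), we have $G=0$ exactly if \eqref{eq:move} holds for $i$. The procedure
therefore executes the guessed move, and its test is a hit exactly if the move succeeds. There are no
other tests. Lemmas~\ref{lem:bounded} and~\ref{lem:rich} now give assumptions (a) and (b) of
Lemma~\ref{lem:blind}, with $N=|\Theta|^t-1$.

The work tape never holds a whole move. It holds $W_{i-1},W_i,W_{i-1}',W_i'$, a constant number of
subsets and permutations of $B$, and a constant number of counters with $\OO(t^2)$ bits. This also
suffices to compute $\dec$, by enumerating $\Theta$. So $s=\OO(|E|+t^2\log t)=\OO(t^3/\log t)$.

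Lemma~\ref{lem:blind} yields an NFA with at most $2t^3+Ct^3/\log t$ states, for an absolute constant
$C$. Since $\binom{2t}{t}\ge4^t/(2t+1)$, we have
\[
N+1=\binom{2t}{t}^{t(2t-1)}\ge4^{\,2t^3-\OO(t^2\log t)}.
\]
Given $m$, choose the largest $t$ with $2t^3+Ct^3/\log t\le m$, and add isolated states if necessary.
Then $2t^3=m-\OO(m/\log m)$, and so $N\ge4^{\,m-\OO(m/\log m)}$.
\end{proof}

\end{document}
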